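\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,square]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\R}{\mathbb{R}}

\title{Pareto Optimal Auctions with Budgets beyond Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goel, Mirrokni, and Paes Leme asked which polyhedral environments admit an incentive compatible, individually rational, and Pareto optimal auction for buyers with public budgets. Up to a change of units, the only environments known to do so for all budgets were polymatroids. We show that there are others. Following an idea of Sato, we maintain a set of feasible final allocations and postpone the choice among them. For two buyers, we give a necessary and sufficient condition on the environment. It implies that an auction exists for all budgets whenever the slopes of the frontier differ by a factor of at most $e^{2/e}\approx2.087$, and that this constant is best possible. For two competing groups of complementary buyers, an auction exists for all budgets exactly when each group has at most two members. In every environment, the auction is unique at generic valuations if it exists. We also refute the conjecture of the same authors that such auctions can handle online supply under matching constraints.
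\end{abstract}

\section{Introduction}
When buyers have budgets, a truthful auction cannot maximize social welfare. The standard goal is instead to combine incentive compatibility (IC) and individual rationality (IR) with Pareto optimality (PO). \citet{DLN} showed that this requires public budgets, and achieved it for identical units by adapting the clinching auction of \citet{Aus}. \citet{BCMX} treated a divisible good, and \citet{GMP15} extended clinching to polymatroids.

\citet{GMP15} asked for which polyhedral environments these properties can be achieved. They proved that some two-buyer polygons admit no such auction. Changing each buyer's unit of quantity extends their positive result to \emph{scaled polymatroids}. To our knowledge, no other environment was known to work for all budgets, and the natural guess was that none does.\footnote{We recall this guess being voiced by Goel, Mirrokni, and Paes Leme, and claim no credit for it.} This leaves out simple markets. Two advertisers may convert impressions on two sites into clicks at different relative rates. Two regional carriers may compete for bandwidth with a national one. Neither market is a scaled polymatroid.

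\citet{Sato} recently designed an auction for a mixture of divisible and indivisible goods. It commits only to total quantities and decomposes them at the end. The analysis tracks the feasible final allocations that lie below the buyers' \emph{wishful allocations}, and shows that this set stays nonempty although the feasible totals need not form a polymatroid. We carry this idea over to convex environments and study three questions:
\begin{itemize}
\item Can IC, IR, and PO be achieved for all budgets beyond scaled polymatroids?
\item If so, where does the boundary lie?
\item How much freedom do these properties leave to the designer?
\end{itemize}

\subsection{Our Contributions}
Call an environment \emph{admissible} if, for every vector of public budgets, it has a mechanism satisfying IC, IR, and PO with nonnegative, budget-feasible payments. Its \emph{frontier} is its set of componentwise maximal points.

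\begin{maintheorem}
There are admissible polytopes that are not scaled polymatroids.
\begin{enumerate}
\item[(i)] A two-buyer polygon is admissible if and only if it has no obstruction in the sense of \eqref{eq:obs}. It is admissible if all slopes of its frontier are within a factor $e^{2/e}$ of each other. It is inadmissible if two adjacent slopes differ by a larger factor.
\item[(ii)] For a partition of the buyers into nonempty sets $L$ and $R$, the polytope
\[
P_{L,R}=\{x\ge0 : x_i+x_j\le1\ (i\in L,\ j\in R)\}
\]
is admissible if and only if $|L|\le2$ and $|R|\le2$.
\end{enumerate}
\end{maintheorem}

The frontier of a two-buyer scaled polymatroid has at most one edge. Thus, part~(i) gives new environments, such as $\{x\ge0: x_1+x_2\le3,\ 2x_1+x_2\le4\}$. Along an edge of a scaled polymatroid, at most two coordinates vary. Thus, part~(ii) gives new environments with three and four buyers whose vertices are $0/1$ vectors. Table~\ref{tab} compares these results with earlier ones. We do not classify all polytopes with three or more buyers.

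We also prove that IC, IR, and PO determine the outcome at generic valuations, for every packing polytope and any number of buyers (Theorem~\ref{thm:unique}). Finally, \citet{GMP20} conjectured that their auction for online supply extends to more general constraints, including matching constraints. We show that no mechanism with the three properties achieves this (Theorem~\ref{thm:online}).

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Result & Environment & IC, IR, and PO for all budgets\\
\midrule
\citet{BCMX} & One divisible good & Yes\\
\citet{GMP15} & Polymatroids & Yes\\
\citet{GMP15} & Particular polygons & No\\
Theorem~\ref{thm:criterion} & All polygons & Iff there is no obstruction\\
Theorem~\ref{thm:constant} & Polygons with two frontier edges & Iff the slope ratio is at most $e^{2/e}$\\
Theorem~\ref{thm:groups} & $P_{L,R}$ & Iff $|L|,|R|\le2$\\
\bottomrule
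\end{tabular}
\caption{Convex environments with public budgets.}\label{tab}
\end{table}

\subsection{Related Work}
The closest work is that of \citet{GMP15}. Besides the results above, they describe the structure of two-buyer auctions and handle every two-buyer environment in which only one buyer has a budget. In our auctions, every buyer has a budget. \citet{DLN} prove uniqueness of the clinching auction for two buyers and identical units, whereas Theorem~\ref{thm:unique} concerns divisible goods and any number of buyers.

Clinching has also been developed for indivisible goods under matching and polymatroid constraints \citep{FLSS,HS}. \citet{DHS} prove impossibility for multidimensional valuations. \citet{Le} obtains PO for single-minded buyers of indivisible goods by truncating values at budgets. In $P_{L,R}$, Pareto improvements may be fractional, so even a buyer with a very small budget can take part in one.

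Wishful allocations were introduced by \citet{GMP20}. We take from \citet{Sato} the use of the feasible set below them as the invariant of an auction. Sato's auction has one price clock, and its invariant follows from polymatroid rank functions. Ours have no common clock, and we establish the invariant through integral equations. The constant $e^{2/e}$ comes from the classical threshold $\tau=1/e$ for oscillation of the delay equation $z'(s)=-z(s-\tau)$ \citep{GL}. We prove what we need about it directly.

\subsection{Notation}
We write $v(S)=\sum_{i\in S}v_i$ and $[a]_+=\max\{a,0\}$. The sum of all coordinates of $v$ is $|v|$, and $\|\cdot\|$ is the maximum norm. For a function $\varphi$ of the valuation profile, let
\[
I_k\varphi(v)=\int_0^{v_k}\varphi(a,v_{-k})\,da .
\]

\section{Our Model}
The buyers are $N=\{1,\dots,n\}$. The \emph{environment} is a bounded polytope $P=\{x\in\R^n_+:Ax\le d\}$ with $A,d\ge0$. Buyer $i$ has a private value $v_i>0$ per unit and a public budget $B_i>0$. Her utility from quantity $x_i$ at payment $p_i\le B_i$ is $v_ix_i-p_i$. We write $\beta=\min_iB_i$ and let $M>0$ bound all coordinates of points of $P$. We call $v\cdot x$ the \emph{welfare}.

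An outcome $(x,p)$ is \emph{Pareto optimal} if no $x'\in P$ and $p'\le B$ weakly increase every utility and the revenue $p(N)$, with at least one strict increase. The alternative payments $p'$ may be negative. A mechanism $v\mapsto(x(v),p(v))$ is \emph{valid} if, at all profiles, $x\in P$, $0\le p\le B$, truthful reporting maximizes utility (IC), utilities are nonnegative (IR), and the outcome is Pareto optimal (PO).

By \citet{Mye}, a mechanism with $0\le p\le B$ satisfies IC and IR if and only if each $x_i$ is nondecreasing in $v_i$ and
\begin{equation}\label{eq:myerson}
p_i=v_ix_i-I_ix_i .
\end{equation}
All our mechanisms use these payments. Let $b_i=B_i-p_i$, and call $i$ \emph{exhausted} if $b_i=0$. We use the following consequences of \eqref{eq:myerson}, with the other reports fixed. Payments are nondecreasing in a buyer's report, and two reports give the same payment exactly when they give the same quantity. Hence an exhausted buyer receives the same quantity at all higher reports. Also, if $x_i=0$ at all reports below $a$, then $p_i\ge ax_i$ at every report.

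Multiplying $x_i$ by a positive constant and dividing $v_i$ by it preserves validity. We call this \emph{rescaling}.

\subsection{Wishful Allocations and Uniqueness}
A wishful allocation can be defined without a price clock:
\begin{equation}\label{eq:psi}
\Psi_i=x_i+\frac{b_i}{v_i}=\frac{B_i+I_ix_i}{v_i}.
\end{equation}
We call a frontier point $y\le\Psi$ a \emph{completion}. The next lemma is a variant of the characterization of PO in \citet{GMP15}. Part~(b) uses the argument with capped values in \citet{Sato}.

\begin{lemma}\label{lem:po}
Let $x\in P$ and $p\le B$.
\begin{enumerate}
\item[(a)] If $(x,p)$ is Pareto optimal, then $x$ lies on the frontier and maximizes welfare over $\{y\in P:y\le\Psi\}$. In particular, every feasible change that raises welfare increases the quantity of some exhausted buyer.
\item[(b)] Suppose $x$ maximizes $w\cdot y$ over $P$, where $0<w_i\le v_i$ for all $i$ and $w_i=v_i$ unless $i$ is exhausted. Then $(x,p)$ is Pareto optimal.
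\end{enumerate}
\end{lemma}
\begin{proof}
(a) Off the frontier, some buyer can receive more for free. If $y\le\Psi$ has higher welfare, the payments $p_i+v_i(y_i-x_i)\le B_i$ preserve utilities and raise revenue. For the last claim, take a small step along the change.

(b) Let $(\Delta x,\Delta p)$ be a change that harms nobody. Then $\Delta p_i\le\min\{b_i,v_i\Delta x_i\}\le w_i\Delta x_i$. Summing gives $0\le\Delta p(N)\le w\cdot\Delta x\le0$, so all these inequalities are tight. If $w_i<v_i$, tightness forces $\Delta x_i=0$. Thus $\Delta p_i=v_i\Delta x_i$ for all $i$, and nobody gains.
\end{proof}

By \eqref{eq:psi}, $\Psi(v)$ depends only on outcomes at lower profiles. We exploit this through a form of Gr\"onwall's inequality.

\begin{lemma}\label{lem:gronwall}
Let $\varphi_1,\dots,\varphi_n\ge0$ be bounded, with $\varphi_k$ measurable in $v_k$, and let $K>0$ and $\varepsilon\ge0$. Suppose $\max_k\varphi_k\le\varepsilon+K\max_kI_k\varphi_k$ outside a finite, possibly empty, union of hyperplanes. Then $\max_k\varphi_k(v)\le2\varepsilon e^{2K|v|}$ outside this union.
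\end{lemma}
\begin{proof}
Let $D$ be the supremum of $e^{-2K|v|}\max_k\varphi_k(v)$ outside the union. A line through such a $v$ meets each hyperplane at most once. Hence $KI_k\varphi_k(v)\le(D/2)e^{2K|v|}$, which gives $D\le\varepsilon+D/2$.
\end{proof}

Fix finitely many hyperplanes such that, for $v$ outside them and every $\psi\ge0$, welfare has a unique maximizer over $\{y\in P:y\le\psi\}$. Call such $v$ \emph{generic}. The hyperplanes spanned by rows of $A$ and unit vectors always suffice. For a polymatroid, the greedy algorithm shows that the hyperplanes $v_i=v_j$ suffice.

\begin{theorem}\label{thm:unique}
Let $x$ and $x'$ be the allocation rules of valid mechanisms for budgets $B$ and $B'$, all at least $\beta$. There is $K$ depending only on $P$ and $\beta$ such that, for generic $v$,
\[
\|x(v)-x'(v)\|\le2Ke^{2K|v|}\|B-B'\| .
\]
For $B=B'$, the two mechanisms have the same allocations and payments at generic profiles.
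\end{theorem}

The proof is in Appendix~\ref{app:unique}. For one divisible good and any number of buyers with distinct values, every valid mechanism therefore agrees with the adaptive clinching auction of \citet{BCMX}.

\subsection{Applications}
Suppose two buyers share two divisible goods. Buyer $i$ values them at $v_i$ and $q_iv_i$ per unit, where $q_i>0$ is public. Her value depends only on a weighted total, and the feasible totals form a polygon with frontier slopes $-1$ and $-q_2/q_1$. By the Main Theorem, this market is admissible exactly when $e^{-2/e}\le q_1/q_2\le e^{2/e}$, for any positive supplies.

Next, suppose two regional carriers each need bandwidth on their own unit-capacity link, and a national carrier needs equal bandwidth on both links. This is $P_{L,R}$ with $|L|=2$ and $|R|=1$, so it is admissible. With three links and three regional carriers, it is not.

\section{Auctions for Two Buyers}
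Throughout this section, $\{i,j\}=\{1,2\}$. We first give each buyer, for free, the least quantity she receives on the frontier. This changes neither \eqref{eq:myerson} nor Pareto comparisons between frontier points. Apart from the trivial case of a single point, the frontier then runs from $(0,T_2)$ to $(T_1,0)$.

Let $\sigma_i(q)$ be the rate at which $x_j$ falls along the frontier as $x_i$ rises through $q$. This is a positive, nondecreasing step function, and $\sigma_1(x_1)\sigma_2(x_2)=1$ inside each edge. Moving toward $i$ at $q$ raises welfare exactly when $v_i>\sigma_i(q)v_j$.

\subsection{Schedules and Obstructions}
With several slopes, the best frontier point depends on the ratio $v_1/v_2$, which is unknown until both buyers have dropped out. Our auction therefore promises each buyer only a minimum quantity as her price rises, and assigns the rest at the end.

A \emph{schedule} $(\kappa,u)$ consists of a frontier point $\kappa$ and nonincreasing functions $u_i\colon(0,\infty)\to[0,\kappa_i]$. At price $a$, it promises buyer $i$ the quantity $\mu_i(a)=\kappa_i-u_i(a)$. The region
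\[
\Omega_i=\{(q,a):a>0,\ \mu_i(a)<q<\kappa_i\}
\]
has area $\int_0^\infty u_i$. For $c>0$, let $E_i(c)$ be the area of its part with $a<\sigma_i(q)c$, and let $G_i(c)$ be the area of the rest. Note that
\begin{equation}\label{eq:E}
E_i(c)\le c(T_j-\kappa_j),\qquad E_i(c)\uparrow\int_0^\infty u_i\quad(c\to\infty).
\end{equation}
A schedule is an \emph{obstruction} if $u_1$ and $u_2$ are both nonzero, have bounded support, and satisfy, for some $\eta>0$ and both choices of $i$,
\begin{equation}\label{eq:obs}
c\,u_j(c)+\eta\le G_i(c)\qquad\text{whenever }u_j(c)>0 .
\end{equation}
This condition involves only the shape of $P$. Informally, $G_i(c)$ is what $i$ saves on her first $\kappa_i$ units when $j$ drops out at $c$. In an obstruction, these savings more than pay for the $u_j(c)$ units that $j$ gives up.

\begin{theorem}\label{thm:criterion}
A polygon is admissible if and only if it has no obstruction.
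\end{theorem}

Both directions use one payment formula.

\begin{lemma}\label{lem:pay}
Let $(\kappa,u)$ be a schedule, and let $x$ be a frontier-valued allocation rule with each $x_i$ nondecreasing in $v_i$. Suppose that, for all $v$, all $q<x_i(v)$ other than breakpoints of $\sigma_i$, and all $a\ne\sigma_i(q)v_j$,
\begin{equation}\label{eq:threshold}
x_i(a,v_j)<q\iff\mu_i(a)<q\ \text{ and }\ a<\sigma_i(q)v_j .
\end{equation}
Then $p_i(v)=E_i(v_j)+v_ju_j(v_j)$ whenever $x_j(v)=\mu_j(v_j)$.
\end{lemma}
\begin{proof}
Here $x_i(v)\ge\kappa_i$. By \eqref{eq:myerson}, $p_i(v)$ is the area of $\{(q,a):x_i(a,v_j)<q<x_i(v)\}$. By \eqref{eq:threshold}, the part with $q<\kappa_i$ has area $E_i(v_j)$. The remaining part has area $v_j\int_{\kappa_i}^{x_i(v)}\sigma_i=v_j(\kappa_j-x_j(v))$.
\end{proof}

\subsection{The Auction}
Assume that there is no obstruction, and fix $B$. Buyer $j$ should be promised whatever buyer $i$ cannot afford. In view of Lemma~\ref{lem:pay}, we require
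\begin{equation}\label{eq:clock}
u_j(c)=\min\bigl\{\kappa_j,\ [B_i-E_i(c)]_+/c\bigr\}\qquad(c>0,\ j=1,2).
\end{equation}

\begin{lemma}\label{lem:clock}
For each frontier point $\kappa$, exactly one schedule $(\kappa,u^\kappa)$ satisfies \eqref{eq:clock}. The sets $C_i=\{\kappa:\int_0^\infty u_i^\kappa\le B_i\}$ are closed.
\end{lemma}

The proof is a contraction argument and appears in Appendix~\ref{app:clock}.

\begin{lemma}\label{lem:target}
The sets $C_1$ and $C_2$ intersect.
\end{lemma}
\begin{proof}
Suppose $\kappa$ lies in neither set, and write $u=u^\kappa$. By \eqref{eq:E}, $E_i(c)>B_i$ for large $c$ and both $i$. Hence both $u_j$ have bounded support. If $u_j(c)>0$, then
\[
c\,u_j(c)\le B_i-E_i(c)=G_i(c)-\Bigl(\int_0^\infty u_i-B_i\Bigr),
\]
so $(\kappa,u)$ is an obstruction. Thus $C_1$ and $C_2$ cover the frontier. Each $C_i$ is closed and contains the endpoint with $\kappa_i=0$. Since the frontier is connected, they intersect.
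\end{proof}

The auction fixes $\kappa\in C_1\cap C_2$ and $u=u^\kappa$ before seeing any report. Given $v$, it proceeds as follows.
\begin{enumerate}
\item Promise each buyer $i$ the quantity $\mu_i(v_i)$.
\item Among the frontier points that keep both promises, choose one of maximum welfare, breaking ties toward buyer~2. Charge \eqref{eq:myerson}.
\end{enumerate}
The set in step~2 is nonempty because it contains $\kappa$.

For example, let $P$ be the unit simplex and $B=(1,1)$. Then $\kappa=(1/2,1/2)$ and $u_i(c)=\min\{1/2,1/(2c^2)\}$ satisfy our requirements, and we recover the adaptive clinching auction.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:criterion}]
The quantity $x_i(v)$ is the welfare-maximizing quantity, projected onto an interval. The lower end of this interval is $\mu_i(v_i)$, and its upper end depends only on $v_j$. Hence $x_i$ is nondecreasing in $v_i$, and \eqref{eq:threshold} holds.

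Since $\kappa\in C_i$, we have $E_i\le B_i$. Thus \eqref{eq:clock} gives $E_i(c)+cu_j(c)\le B_i$, with equality if $\mu_j(c)>0$. For large $v_i$, we have $x_j(v)=\mu_j(v_j)$, so Lemma~\ref{lem:pay} gives $p_i\le B_i$. Lower reports pay no more. This proves budget feasibility, IC, and IR.

If $x(v)$ maximizes welfare over $P$, apply Lemma~\ref{lem:po}(b) with $w=v$. Otherwise, moving toward some buyer $i$ raises welfare but breaks the promise to $j$. Then $x_j(v)=\mu_j(v_j)>0$, so $i$ is exhausted. Apply Lemma~\ref{lem:po}(b) with $w_j=v_j$ and $w_i=\sigma_i(x_i+)v_j<v_i$, where $\sigma_i(x_i+)$ is the right limit.
\end{proof}

\subsection{Necessity}
We now extract a schedule from an arbitrary valid mechanism.

\begin{lemma}\label{lem:super}
Suppose $P$ is admissible, and let $\kappa$ be a frontier point with positive coordinates. There is a schedule $(\kappa,u^*)$ such that each $u_j^*$ is integrable, equals $\kappa_j$ near zero, and satisfies
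\begin{equation}\label{eq:super}
c\,u_j^*(c)\ge G_i^*(c)\qquad\text{whenever }u_j^*(c)<\kappa_j .
\end{equation}
\end{lemma}
\begin{proof}
Choose a valid mechanism for each $B$, and define $\mu_i(a)=\inf_{v_j}x_i(a,v_j)$. This is nondecreasing in $a$. Outcomes lie on the frontier, so $x_i$ is nonincreasing in $v_j$. The infimum is therefore attained at every profile where $j$ is exhausted or $x_i=0$. By Lemma~\ref{lem:po}(a), one of these holds whenever $v_j>a\max\sigma_j$. We can choose such a profile to be generic, so $\mu_i(a)$ is continuous in $B$ by Theorem~\ref{thm:unique}.

\emph{Choosing the budgets.}
The set $O_i=\{B:\mu_i(a)>\kappa_i\text{ for some }a\}$ is open. The sets $O_1$ and $O_2$ are disjoint, since $(\mu_1(v_1),\mu_2(v_2))\le x(v)$ and $\kappa$ is maximal. To see that $O_i$ is nonempty, take $B_i>M$ and $v_i=1$. Then $i$ is never exhausted, so $j$ receives nothing at reports below $\min\sigma_j$. Hence $x_j\le B_j/\min\sigma_j$, which is less than $\kappa_j$ for small $B_j$. By connectedness, some $B$ lies outside $O_1\cup O_2$. Fix it and put $u_i^*=\kappa_i-\mu_i$.

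\emph{Verifying \eqref{eq:threshold}.}
Suppose $x_i(a,v_j)<q<x_i(v)$. Then $\mu_i(a)<q$. Buyer $i$ is not exhausted at $(a,v_j)$, since a higher report gives her more. Lemma~\ref{lem:po}(a) thus excludes $a>\sigma_i(q)v_j$. Conversely, suppose $a<\sigma_i(q)v_j$ and $x_i(a,v_j)\ge q$. Moving toward $j$ raises welfare, so $j$ is exhausted and $\mu_i(a)=x_i(a,v_j)\ge q$.

\emph{The inequalities.}
Let $v_j=c$ and take $v_i$ large, so that $x_j(v)=\mu_j(c)$. Lemma~\ref{lem:pay} gives
\[
E_i^*(c)+c\,u_j^*(c)\le B_i ,
\]
with equality if $u_j^*(c)<\kappa_j$, because $i$ is then exhausted. Letting $c\to\infty$ gives $\int_0^\infty u_i^*\le B_i$. Hence $B_i-E_i^*\ge G_i^*$, which proves \eqref{eq:super}. By \eqref{eq:E}, the left side of the display is at most $cT_j$. Therefore $u_j^*(c)=\kappa_j$ for $c<B_i/T_j$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:criterion}]
Suppose $P$ is admissible and $(\kappa,u)$ is an obstruction supported in $(0,C]$. Take $u^*$ from Lemma~\ref{lem:super}. Call $\lambda>0$ \emph{safe} if $u_i^*(\lambda c)\ge u_i(c)$ for all $c$ and both $i$. Every sufficiently small $\lambda$ is safe. We show that if $\lambda$ is safe, then so is $(1+\varepsilon)\lambda$, where $\varepsilon=\eta/(2CM)$.

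Fix $c$ with $u_j(c)>0$, and put $c'=(1+\varepsilon)c$. The function $G_i$ is $M$-Lipschitz because $\int_0^{\kappa_i}\sigma_i\le M$. By \eqref{eq:obs},
\[
G_i(c')\ge c\,u_j(c)+\eta-\varepsilon CM\ge c'u_j(c).
\]
Since $\lambda$ is safe, $\Omega_i^*$ contains the image of $\Omega_i$ under $(q,a)\mapsto(q,\lambda a)$. Hence
\[
G_i^*(\lambda c')\ge\lambda G_i(c')\ge\lambda c'u_j(c).
\]
If $u_j^*(\lambda c')<\kappa_j$, then \eqref{eq:super} gives $u_j^*(\lambda c')\ge u_j(c)$. Otherwise, this inequality is immediate.

Thus arbitrarily large $\lambda$ are safe. Each gives $\int_0^\infty u_i^*\ge\lambda\int_0^\infty u_i$, contradicting integrability.
\end{proof}

\subsection{The Sharp Constant}
\begin{theorem}\label{thm:constant}
A polygon is admissible if $\max\sigma_1/\min\sigma_1\le e^{2/e}$. It is inadmissible if the slopes of two adjacent frontier edges differ by a factor greater than $e^{2/e}$.
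\end{theorem}
\begin{proof}
\emph{Small ratios.}
Put $\gamma=e^{1/e}$, and rescale so that $\sigma_1,\sigma_2\ge1/\gamma$. Then $G_i(c)\le\int_{c/\gamma}^\infty u_i$ for every schedule. For an obstruction, $U=u_1+u_2$ would satisfy $cU(c)\le\int_{c/\gamma}^\infty U$ for all $c$, strictly wherever $U(c)>0$. Multiplying by $c^{e-1}$ and integrating gives
\[
\int_0^\infty c^eU(c)\,dc<\int_0^\infty U(a)\frac{(\gamma a)^e}{e}\,da=\int_0^\infty a^eU(a)\,da .
\]
These integrals are finite, so this is a contradiction.

\emph{Large ratios.}
Let $\kappa$ be the common vertex of the two edges, and let their slope ratio be $e^{2\tau_0}$ with $\tau_0>1/e$. Rescale so that $\sigma_i\le e^{-\tau_0}$ on $(0,\kappa_i)$ for both $i$. For $\theta\in(0,\pi)$, put
\[
\tau=\frac{\theta}{\sin\theta}\,e^{-\theta\cot\theta},\qquad
\omega=\frac\theta\tau,\qquad
\zeta=\omega(\cot\theta+\sqrt{-1}).
\]
Then $e^{\tau\zeta}=\zeta$. Since $\tau\to1/e$ as $\theta\to0$, we can fix $\theta$ with $\tau\le\tau_0$. Define
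\[
F(c)=\operatorname{Im}c^{-1-\zeta}=c^{-1-\operatorname{Re}\zeta}\sin(-\omega\log c).
\]
With $\eta=\operatorname{Im}(-1/\zeta)>0$, direct integration gives
\begin{equation}\label{eq:wave}
\int_{e^{-\tau}c}^1F=\operatorname{Im}\frac{e^{\tau\zeta}c^{-\zeta}-1}{\zeta}=cF(c)+\eta .
\end{equation}
The function $F$ is nonpositive on $[e^{-2\pi/\omega},e^{-\pi/\omega}]$. On $(e^{-\pi/\omega},1)$, it is positive and $\log F$ is concave in $\log c$. Let $c_0$ be its maximizer there. Set $U=F(c_0)$ on $(0,c_0]$, $U=F$ on $[c_0,1]$, and $U=0$ afterwards.

Then $U$ is nonincreasing. Since $\tau<\pi/\omega$, we have $U\ge F$ on $[e^{-\tau}c_0,1]$. By \eqref{eq:wave},
\[
cU(c)+\eta\le\int_{e^{-\tau}c}^\infty U
\]
for $c_0\le c\le1$. It also holds for $c<c_0$, since lowering $c$ from $c_0$ decreases the left side and increases the right side. Take $u_1=u_2=\delta U$ with $\delta=\min_i\kappa_i/F(c_0)$. The bound on $\sigma_i$ gives $G_i(c)\ge\int_{e^{-\tau}c}^\infty u_i$. Hence $(\kappa,u)$ is an obstruction with constant $\delta\eta$.
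\end{proof}

\section{Auctions for Complementary Buyers}
A frontier point of $P_{L,R}$ gives some $t\in[0,1]$ to every buyer in $L$ and $1-t$ to every buyer in $R$.

\begin{theorem}\label{thm:groups}
The polytope $P_{L,R}$ is admissible if and only if $|L|\le2$ and $|R|\le2$.
\end{theorem}

We construct the auction here. Appendix~\ref{app:three} proves the impossibility.

\subsection{The Auction}
Any Borel function $t(v)\in[0,1]$ defines an allocation rule, and hence $p$, $b$, and $\Psi$. Put
\[
t^+=\min\{1,\min_{i\in L}\Psi_i\},\qquad t^-=1-\min\{1,\min_{j\in R}\Psi_j\}.
\]
The completions form the interval $[t^-,t^+]$, which could be empty. Let $t^\circ(v)=1$ if $v(L)>v(R)$, and $t^\circ(v)=0$ otherwise. The auction is the solution of
\begin{equation}\label{eq:median}
t=\operatorname{median}\{t^-,t^\circ,t^+\}.
\end{equation}
To see that a solution exists, note that $\min\{1,\Psi_k\}=1$ when $v_k\le\beta$. Replacing $t$ by $\tilde t$ therefore changes the right side by at most $\max_kI_k|t-\tilde t|/\beta$. The right side is thus a contraction with factor $1/2$ in the complete metric $\sup_ve^{-2|v|/\beta}|t(v)-\tilde t(v)|$.

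\subsection{Feasibility and Incentives}
Two identities relate the buyers' remaining budgets. View $v_i-I_i$ as an operator on functions. These operators annihilate functions that do not depend on $v_i$, and they commute by Fubini's theorem. For $i\ne j$, \eqref{eq:myerson} gives $(v_j-I_j)b_i=-(v_j-I_j)(v_i-I_i)x_i$. Consequently,
\begin{align}
v_ib_j+v_jb_i&=I_ib_j+I_jb_i&&\text{if }x_i+x_j\equiv1,\label{eq:opposite}\\
v_ib_j-v_jb_i&=I_ib_j-I_jb_i&&\text{if }x_i\equiv x_j.\label{eq:same}
\end{align}
The first identity shows that a completion always exists.

\begin{lemma}\label{lem:invariant}
At every profile, $t^-\le t\le t^+$. Hence $b_k\ge0$ for all $k$.
\end{lemma}
\begin{proof}
Let $\varphi=[t^--t^+]_+$. Since $t$ lies between $t^-$ and $t^+$, we have $b_k=v_k(\Psi_k-x_k)\ge-v_k\varphi$ everywhere. Suppose $\varphi(v)>0$. Then $t^+=\Psi_i<1$ and $1-t^-=\Psi_j<1$ for some $i\in L$ and $j\in R$, so $v_i,v_j>\beta$. The left side of \eqref{eq:opposite} equals $-v_iv_j\varphi$, and the right side is at least $-v_jI_i\varphi-v_iI_j\varphi$. Thus $\varphi\le(2/\beta)\max_kI_k\varphi$ at all profiles. Lemma~\ref{lem:gronwall} gives $\varphi=0$.
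\end{proof}

It follows that some buyer in $L$ is exhausted if $t<t^\circ$, and some buyer in $R$ is exhausted if $t>t^\circ$. An exhausted buyer has value at least $\beta$.

\begin{lemma}\label{lem:monotone}
The function $t$ is nondecreasing in $v_i$ for $i\in L$ and nonincreasing in $v_j$ for $j\in R$.
\end{lemma}
\begin{proof}
Consider pairs $(v,v')$ in which $v'$ arises from $v$ by raising one coordinate in $L$ or lowering one in $R$. Put $\lambda=2/\beta$ and $W(v,v')=e^{\lambda\max\{|v|,|v'|\}}$. Let $D$ be the supremum of $[t(v)-t(v')]_+/W(v,v')$ over these pairs.

Take a pair with $\delta=t(v)-t(v')>0$. Since $t^\circ(v)\le t^\circ(v')$, either $t(v')<t^\circ(v')$ or $t(v)>t^\circ(v)$. Exchanging $L$ with $R$, $t$ with $1-t$, and $v$ with $v'$ turns the second case into the first. We may therefore assume that $t(v')=\Psi_i(v')$ for some $i\in L$ with $v_i'\ge\beta$. Lemma~\ref{lem:invariant} gives $t(v)\le\Psi_i(v)$.

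\emph{Case 1: $v_i'=v_i$.}
By \eqref{eq:psi}, $v_i'\delta\le I_it(v)-I_it(v')\le DW(v,v')/\lambda$.

\emph{Case 2: $v_i'>v_i$.}
By \eqref{eq:psi}, $v_i't(v')=v_i\Psi_i(v)+\int_{v_i}^{v_i'}t(a,v_{-i})\,da$. Hence
\[
v_i'\delta\le\int_{v_i}^{v_i'}\bigl(t(v)-t(a,v_{-i})\bigr)\,da\le DW(v,v')/\lambda .
\]
In both cases, $\delta\le DW(v,v')/2$. Thus $D=0$.
\end{proof}

The auction is therefore budget feasible and satisfies IC and IR, for groups of any size.

\subsection{Pareto Optimality}
An exhausted buyer could hold back a partner who is willing and able to compensate the whole opposing group. The second identity excludes this in a group of two.

\begin{lemma}\label{lem:partner}
Let $L=\{i,j\}$. If $v_j\ge v(R)$ and $t(v)<1$, then $j$ is exhausted. The same holds with $L$ and $R$ exchanged and $t$ replaced by $1-t$.
\end{lemma}
\begin{proof}
At each profile $(a,v_{-i})$ with $0<a\le v_i$, the total value of $L$ strictly exceeds $v(R)$, and $t<1$ by Lemma~\ref{lem:monotone}. Hence $i$ or $j$ is exhausted there. If $b_j>0$ at such a profile, then $b_i=0$ and $a\ge\beta$, and \eqref{eq:same} gives $ab_j\le I_ib_j$. Thus $b_j\le I_ib_j/\beta$ along the whole segment. Lemma~\ref{lem:gronwall} in one variable gives $b_j=0$. The argument for $R$ is the same.
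\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:groups}]
Only PO remains. If $t=t^\circ$, apply Lemma~\ref{lem:po}(b) with $w=v$. Suppose $t<t^\circ$, and let $S$ be the set of buyers in $L$ who are not exhausted. Then $S\ne L$. Since $|L|\le2$, either $S$ is empty or Lemma~\ref{lem:partner} applies. In both cases, $v(S)<v(R)\le v(L)$. We can therefore choose $0<w_i\le v_i$ on $L\setminus S$, and $w=v$ elsewhere, so that $w(L)=w(R)$. Every frontier point maximizes $w\cdot y$, so Lemma~\ref{lem:po}(b) applies. The case $t>t^\circ$ is symmetric.
\end{proof}

\section{Online Supply under Matching Constraints}
In the weak online supply model of \citet{GMP20}, the seller runs a valid mechanism for the supply received so far, and no buyer's quantity may fall when more arrives. They achieve this for one divisible good. Their main open problem is to extend it to settings such as matching constraints, in which each good is available to a given subset of buyers.

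\begin{theorem}\label{thm:online}
Under matching constraints, there is no family of valid mechanisms whose quantities are nondecreasing in the supply, even with four buyers and two divisible goods.
\end{theorem}
\begin{proof}
Let $B=(4,1/2,6,7)$ and $v=(7,6,5,1)$. First, one unit of a good available to buyers 1, 2, and 3 arrives. Then six units of a good available to buyers 3 and 4 arrive. By Lemma~\ref{lem:po}(a), all supply is sold, and no quantity can be moved to an unexhausted buyer from a buyer of lower value.

\emph{Before the second good.}
Buyer~3 pays at most $5<B_3$, so buyer~1 receives nothing at reports below $5$. Hence $x_1(v)\le4/5$. If $x_2(v)=0$, then buyer~2 pays nothing and could take quantity from buyer~3. Thus $x_2(v)>0$.

\emph{After the second good.}
Consider $v'=(2,6,5,1)$. Buyers 1 and 4 are not exhausted, whatever buyers 2 and 3 report. Hence buyer~2 receives nothing at reports below $2$, and buyer~3 receives nothing at reports below $1$. This gives $x_2(v')\le1/4$ and $x_3(v')\le6$. If buyer~3 held some of the first good, buyer~4 would hold some of the second. Quantity could then move from buyer~4 to buyer~1 through buyer~3. Therefore $x_1(v')\ge3/4$. By \eqref{eq:myerson}, $p_1(v)\le7-5\cdot3/4<B_1$. Since $v_1>v_2$, it follows that $x_2(v)=0$.
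\end{proof}

\section{Concluding Remarks}
Polymatroid structure is not necessary for combining IC, IR, and PO under public budgets. For two buyers, obstructions describe the admissible polygons exactly, and $e^{2/e}$ is the largest slope ratio that always suffices. For two competing groups, the limit is two buyers per group. A classification of all polytopes with three or more buyers remains open, although Theorem~\ref{thm:unique} leaves only one candidate auction at generic profiles. Our auctions are defined by fixed points, and we have not bounded the time needed to compute them.

\begin{thebibliography}{99}
\bibitem[Ausubel(2004)]{Aus} L.~M. Ausubel. An efficient ascending-bid auction for multiple objects. \emph{American Economic Review}, 94(5), 2004.
\bibitem[Bhattacharya et~al.(2010)]{BCMX} S.~Bhattacharya, V.~Conitzer, K.~Munagala, and L.~Xia. Incentive compatible budget elicitation in multi-unit auctions. In \emph{SODA}, 2010.
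\bibitem[Dobzinski et~al.(2012)]{DLN} S.~Dobzinski, R.~Lavi, and N.~Nisan. Multi-unit auctions with budget limits. \emph{Games and Economic Behavior}, 74:486--503, 2012.
\bibitem[D\"utting et~al.(2015)]{DHS} P.~D\"utting, M.~Henzinger, and M.~Starnberger. Auctions for heterogeneous items and budget limits. \emph{ACM Transactions on Economics and Computation}, 2015. arXiv:1209.6448.
\bibitem[Fiat et~al.(2011)]{FLSS} A.~Fiat, S.~Leonardi, J.~Saia, and P.~Sankowski. Single valued combinatorial auctions with budgets. In \emph{EC}, 2011.
\bibitem[Goel et~al.(2015)]{GMP15} G.~Goel, V.~Mirrokni, and R.~Paes Leme. Polyhedral clinching auctions and the AdWords polytope. \emph{Journal of the ACM}, 62(3), 2015. arXiv:1201.0404.
\bibitem[Goel et~al.(2020)]{GMP20} G.~Goel, V.~Mirrokni, and R.~Paes Leme. Clinching auctions with online supply. \emph{Games and Economic Behavior}, 2020. arXiv:1210.1456.
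\bibitem[Gy\H{o}ri and Ladas(1991)]{GL} I.~Gy\H{o}ri and G.~Ladas. \emph{Oscillation Theory of Delay Differential Equations}. Oxford University Press, 1991.
\bibitem[Hirai and Sato(2025)]{HS} H.~Hirai and R.~Sato. Polyhedral clinching auctions for indivisible goods. \emph{ACM Transactions on Economics and Computation}, 13, 2025.
\bibitem[Le(2018)]{Le} P.~Le. Pareto optimal budgeted combinatorial auctions. \emph{Theoretical Economics}, 13:831--868, 2018.
\bibitem[Myerson(1981)]{Mye} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.
\bibitem[Sato(2026)]{Sato} R.~Sato. Clinching auctions for mixed divisible and indivisible goods. arXiv preprint, November 2026.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:unique}}\label{app:unique}
For generic $v$, let $\Lambda_v(\psi)$ be the welfare maximizer over $\{y\in P:y\le\psi\}$. If $\psi^k\to\psi$, the componentwise minimum of $\Lambda_v(\psi)$ and $\psi^k$ is feasible for $\psi^k$ and tends to $\Lambda_v(\psi)$. Every limit point of $\Lambda_v(\psi^k)$ is therefore optimal for $\psi$, so $\Lambda_v$ is continuous.

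As a vertex, $\Lambda_v(\psi)$ is determined by $n$ tight constraints. It thus equals one of finitely many affine functions of $\psi$, and these functions do not depend on $v$. A continuous selection from finitely many affine functions on a convex set is Lipschitz with the largest of their constants. Call this constant $K_0$, taking $K_0\ge1$.

Let $\bar\Psi_i=\min\{\Psi_i,M\}$. Lemma~\ref{lem:po}(a) gives $x(v)=\Lambda_v(\bar\Psi(v))$, and likewise for $x'$. If $v_i\le\beta/M$, then $\bar\Psi_i=\bar\Psi_i'=M$. Otherwise, \eqref{eq:psi} bounds their difference by $(M/\beta)(|B_i-B_i'|+I_i|x_i-x_i'|)$. With $K=K_0M/\beta$, we obtain
\[
\|x-x'\|\le K\|B-B'\|+K\max_kI_k|x_k-x_k'|
\]
at generic profiles. Both $x_k$ and $x_k'$ are monotone in $v_k$, so Lemma~\ref{lem:gronwall} applies and gives the bound. For $B=B'$, the payments agree by \eqref{eq:myerson}, because almost every profile on a line through a generic profile is generic.

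\section{Proof of Lemma~\ref{lem:clock}}\label{app:clock}
Fix $\kappa$. Rescaling quantities and prices preserves areas and \eqref{eq:clock}. We may therefore assume that $\kappa$ maximizes $x_1+x_2$ over $P$, so that $\sigma_i\le1$ on $(0,\kappa_i)$.

The right side of \eqref{eq:clock} maps schedules at $\kappa$ to schedules at $\kappa$, since $E_i$ is nondecreasing. By \eqref{eq:E}, it equals $\kappa_j$ when $c\le\beta/M$. For larger $c$, replacing $u$ by $\tilde u$ changes it by at most $(M/\beta)\int_0^c|u_i-\tilde u_i|$, because only prices $a<c$ contribute to $E_i(c)$. It is thus a contraction in the complete metric $\max_i\sup_ce^{-2Mc/\beta}|u_i(c)-\tilde u_i(c)|$. This proves existence and uniqueness.

Return to the original units, and let $\kappa^k\in C_i$ converge to $\kappa$. By Helly's selection theorem, a subsequence of the monotone functions $u^{\kappa^k}$ converges pointwise. For fixed $c$, the areas $E_1(c)$ and $E_2(c)$ involve only a bounded range of prices, so they converge by dominated convergence. The limit satisfies \eqref{eq:clock} at $\kappa$ and hence equals $u^\kappa$. Fatou's lemma gives $\int_0^\infty u_i^\kappa\le B_i$.

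\section{Proof of Necessity in Theorem~\ref{thm:groups}}\label{app:three}
By symmetry, assume $\{1,2,3\}\subseteq L$. Fix the other buyers' values so that $v(R)-v(L\setminus\{1,2,3\})=1$. Give these buyers budgets above their values, so that they are never exhausted. Let $(B_1,B_2,B_3)=(\varepsilon,2\varepsilon,\varepsilon)$ with $0<\varepsilon<e^{-36}/12$.

Suppose a valid mechanism exists, and let $t(v_1,v_2,v_3)$ be the common quantity in $L$. It is nondecreasing in each argument and hence Lebesgue measurable on each coordinate plane. Thus \eqref{eq:same} applies. Lemma~\ref{lem:po}(a) gives two facts:
\begin{enumerate}
\item[(A)] If $v_1+v_2+v_3<1$, then $t=0$.
\item[(B)] If $t<1$, every $S\subseteq\{1,2,3\}$ with $v(S)>1$ contains an exhausted buyer.
\end{enumerate}
If $t>0$, then (A) gives some $k\le3$ with $v_k\ge1/3$, and $t\le\Psi_k\le6\varepsilon+3I_kt$. By Lemma~\ref{lem:gronwall}, $t\le12\varepsilon e^{36}<1$ on $(0,2]^3$. We use only profiles in this cube.

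\emph{Small reports of buyer 3.}
Fix $v_3=\delta<\varepsilon$, so that buyer~3 is not exhausted, and put $c=1-\delta$. Suppose $v_1,v_2<c<v_1+v_2$. By (B), $\min\{b_1,b_2\}=0$. By (A) and \eqref{eq:same},
\begin{equation}\label{eq:sign}
v_1b_2-v_2b_1=\ell(v_1,v_2)+\int_{c-v_2}^{v_1}b_2(a,v_2)\,da-\int_{c-v_1}^{v_2}b_1(v_1,a)\,da,
\end{equation}
where $\ell(v_1,v_2)=B_2(c-v_2)-B_1(c-v_1)$.

Suppose $\ell(v_1,v_2)<0$. Then $\ell(a,v_2)<0$ for all $a\in(c-v_2,v_1]$. Wherever $b_2>0$ on this segment, we have $b_1=0$. Hence \eqref{eq:sign} gives
\[
(c-v_2)\,b_2(a,v_2)\le\int_{c-v_2}^ab_2(a',v_2)\,da'
\]
throughout the segment. Lemma~\ref{lem:gronwall} in one variable gives $b_2=0$ there. Now \eqref{eq:sign} yields $b_1(v_1,v_2)>0$. Symmetrically, $\ell(v_1,v_2)>0$ implies $b_2(v_1,v_2)>0$.

Take $z=(v_1,v_2)=(3/5+\varepsilon/2,\,4/5)$, for which $\ell=\varepsilon(\varepsilon/2-\delta)$. At $(z,\delta)$, buyer~2 is not exhausted for $0<\delta<\varepsilon/2$, and buyer~1 is not exhausted for $\varepsilon/2<\delta<\varepsilon$.

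\emph{A large report of buyer 3.}
Since $z_1+z_2>1$, some $k\in\{1,2\}$ is exhausted at $(z,2)$ by (B). Let $z'$ arise from $z$ by raising her report to $2$. Then $t(z',2)=t(z,2)$. By (B), buyer~3 is exhausted at both profiles. Hence \eqref{eq:myerson} gives
\[
\int_0^2t(z',\delta)\,d\delta=\int_0^2t(z,\delta)\,d\delta .
\]
Since $t(z',\delta)\ge t(z,\delta)$, the integrands agree for almost every $\delta$.

\emph{Contradiction.}
By (B), buyer $k$ is exhausted at every $(z',\delta)$. Equal quantities give equal payments, so she is exhausted at $(z,\delta)$ for almost every $\delta\in(0,2)$. We showed that each of buyers 1 and 2 is unexhausted on an interval of such $\delta$. Thus no valid mechanism exists.

\end{document}
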